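\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set up}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\rd}{\partial}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\vph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hX}{\widehat X}

\begin{document}

\title[Real analytic twists of Hodge bundles]
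{Real analytic twists of Hodge bundles and\\
Kodaira vanishing up to the nef dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper asks where the sheaves $R^qf_*(K_{X/Y}\ot L)$ with $q>0$ come from, when $f:X\lra Y$ is a K\"ahler morphism and $L$ is a semi-positive line bundle. For a semi-ample $L$, Koll\'ar's theory \cite{Ko1} gives the answer: they come from the Hodge bundles of a fibration along which $L$ is flat. Mourougane and Takayama \cite{MT2}\,\cite{MT} proved their semi-positivity without semi-ampleness, and pointed out that a reduction to variations of Hodge structures is then unavailable.

We show that, for a real analytic metric, the only obstruction to such a reduction is a continuous symmetry of the curvature form. These symmetries form a local system, so their absence can be checked at a single point.

We first fix the notation. A \emph{real holomorphic} vector field is the real part of a holomorphic one. We write $\nu(L)$ for the numerical dimension of a nef line bundle $L$. On a projective manifold, $n(L)\ge\nu(L)$ denotes the nef dimension, that is, the dimension of the base of the nef reduction \cite{BCE}.

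\begin{setup}\label{basic}
(1) Let $X$ be a connected complex manifold of dimension $n$. Let $(L,h)$ be a holomorphic line bundle with a real analytic Hermitian metric whose curvature form $\theta=\ai\,\Theta_h$ is semi-positive. The rank of $\theta$ may vary.

(2) The \emph{null foliation} $\CF$ is the sheaf of holomorphic vector fields $v$ with $\iota_v\theta=0$. It is a regular foliation on the complement $X^\circ$ of a proper analytic subset (\S\ref{null}), and leaves are always taken in $X^\circ$. We denote its rank by $d$.

(3) A real valued real analytic function $u$ on an open set is a \emph{Killing potential} if, locally on a dense open subset, $du=-\iota_\xi\theta$ for a real holomorphic vector field $\xi$. We denote the sheaf of Killing potentials by $\CK$. It carries the Poisson bracket $\{u,u'\}=\xi u'$ (\S\ref{killing}), for which the constants $\BR$ are central.
\qed
\end{setup}

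Our main result is the following.

\begin{thm}\label{main}
In Set up \ref{basic}, let $X$ be compact K\"ahler. Let $f:X\lra Y$ be a surjective holomorphic map with connected fibers onto a complex manifold, possibly a point. Assume one of the following.
\begin{enumerate}
\item[(a)] $\CK_x=\BR$ at one point $x\in X$.
\item[(b)] Every finite dimensional complex representation of $\pi_1(X)$ has finite image, and the center of $\CK_x$ is $\BR$ at one point $x$.
\item[(c)] The group $\pi_1(X)$ is as in (b), and $\nu(L)=1$.
\end{enumerate}
Then there are a K\"ahler modification $\mu:X'\lra X$ and a factorization
$$
f\circ\mu:\ X'\overset{g}{\lra}Z\overset{k}{\lra}Y,
$$
with $Z$ smooth and $g$ surjective with connected fibers, such that the following hold for all $m\ge1$ and $q\ge0$.

(1) Over every small ball in $Z$ where $g$ is smooth, $\mu^*(L,h)$ is the product of a unitary local system $\BL$ and the pull-back of a semi-positive line bundle. Up to the $m$-th power of the latter, $R^qg_*(K_{X'/Z}\ot\mu^*L^m)$ is the Hodge bundle $F^e$ of the variation of Hodge structures $R^{e+q}g_*\BL^m$, where $e=n-\dim Z$.

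(2) For every Nakano semi-positive vector bundle $E$ on $X$, with $G=\mu^*(L^m\ot E)$,
$$
R^qf_*(K_X\ot L^m\ot E)\cong k_*R^qg_*(K_{X'}\ot G),
$$
and $R^pk_*R^qg_*(K_{X'}\ot G)=0$ for $p>0$.
\end{thm}

The metric of $E$ is only required to be smooth, and no bigness on $Z$ is assumed for the vanishing in (2). When $Y$ is a point, the numerical dimension in the Kawamata--Viehweg vanishing theorem is replaced by the nef dimension.

\begin{cor}\label{vanishing}
In Set up \ref{basic}, let $X$ be projective and assume (a), (b) or (c). Then for every Nakano semi-positive $E$,
$$
H^q(X,K_X\ot L\ot E)=0\qquad\text{for } q>n-n(L).
$$
In particular, if $L\cdot C>0$ for every curve $C$, the vanishing holds for all $q>0$.
\end{cor}

A version for arbitrary $\pi_1(X)$ is given in \S\ref{variants}. Both results rest on the next theorem, which needs neither compactness nor a K\"ahler metric.

\begin{thm}\label{foliation}
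Let $X$ and $(L,h)$ be as in Set up \ref{basic}.

(1) The sheaf $\CK$ is a local system of finite dimensional real Lie algebras on the whole of $X$.

(2) Let $\hX\lra X$ be the covering defined by the kernel of its monodromy. If the center of $\CK$ is $\BR$, then the closure of every leaf of the null foliation of $\hX$ is a $d$-dimensional analytic subset of $\hX$.
\end{thm}

We recall the earlier work. The vanishing for $q>n-\nu(L)$ is due to Kawamata \cite{Ka} and Viehweg \cite{Vi}, and to Enoki \cite{En} for semi-positive bundles on K\"ahler manifolds. Takegoshi \cite{Tk} and Demailly--Peternell--Schneider \cite{DPS} represent the remaining cohomology by twisted holomorphic forms. Wu \cite{Wu} showed that these forms are parallel and define foliations along which $L$ is flat; Lemma \ref{divisible} is a form of his observation. Eckl \cite{Ec} studied related foliations. The point left open is when the leaves are closed.

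Real analyticity was used to produce fibrations in two special situations. Wu and Zheng \cite{WZ} treated the Ricci form of a metric of non-positive bisectional curvature, and Brunella \cite{Br} treated the anti-canonical bundle of the plane blown up at nine points. Recent papers extend the positivity theorem of \cite{MT} to singular metrics \cite{QZZ}\,\cite{Wa}, and study the growth of cohomology \cite{Qi}. We know of no earlier reduction to Hodge theory, in all degrees, that does not assume a fibration in advance.

Our answer is not complete. We do not treat metrics that are merely smooth. Apart from case (c), we do not treat a non-constant center of $\CK$. The examples in \S\ref{variants} show that the leaves can fail to be closed in both situations. We do not know whether the condition on the center can be dropped from (b).

The proofs use the polarization $\vph(z,\ol w)$ of a local potential of $\theta$, following Calabi \cite{Ca}. The polarization of a Killing potential extends meromorphically to the whole domain of $\vph$, with poles depending on $z$ only. Hermitian symmetry then removes the poles (\S\ref{killing}). This is an analogue of Nomizu's extension theorem \cite{No} that remains valid where the metric and the foliation degenerate. The finite dimensionality is close to results on infinitesimal CR automorphisms \cite{St}\,\cite{BER}.

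The polarization also describes every transverse isometry by finitely many pairs of points. Hence each leaf lies locally in a subanalytic set, even near the singularities of $\CF$. If this set has larger dimension than the leaf, we differentiate and find a central Killing potential (\S\ref{closed}). This step is modeled on Molino's theory of Riemannian foliations \cite{Mo} and on Gromov's centralizer theorem \cite{Gr}.

\section{Null Foliation}\label{null}

\subsection{Polarized potentials}

A coordinate ball $W\subset X$ is \emph{good} if $\theta=\ai\rd\rdb\vph$ on $W$, where $\vph(z)=\vph(z,\ol z)$ for a holomorphic function $\vph(z,\ol w)$ on $W\times W^*$. Here $W^*$ is the complex conjugate of $W$. Small balls are good. The function
\begin{equation}\label{delta}
\Delta(z,w;x)=\vph(z,\ol w)-\vph(z,\ol x)-\vph(x,\ol w)+\vph(x,\ol x)
\end{equation}
does not depend on the choice of $\vph$, and $z\mapsto\Delta(z,z;x)$ is a potential of $\theta$.

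For $z\in W$, let $N_z^*\subset T_z^*X$ be spanned by the differentials at $z$ of the holomorphic functions
\begin{equation}\label{integrals}
\vph(\cdot,\ol w)-\vph(\cdot,\ol{w'}),\qquad w,w'\in W.
\end{equation}
By the identity theorem, the span is unchanged if $w,w'$ are confined to a non-empty open subset. Expanding at $w=z$, we see that $N_z^*$ is also spanned by the values at $z$ of the forms
$$
\beta_b=\sum_a\vph_{a\ol b}\,dz^a\qquad(1\le b\le n)
$$
and of all their $\ol z$-derivatives. So it depends only on $\theta$.

Let $r$ be the maximum of $\dim N_z^*$, and let $X^\circ$ be the set where it is attained. Its complement is a proper analytic subset. On $X^\circ$, $N^*$ is a holomorphic subbundle locally generated by exact forms.

By polarization, a holomorphic vector field $v$ satisfies $\iota_v\theta=0$ if and only if it kills the functions \eqref{integrals}. Thus $\CF|_{X^\circ}$ is the regular foliation with conormal bundle $N^*$, we have $d=n-r$, and the functions \eqref{integrals} are first integrals.

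Let $p:U\lra D\subset\BC^r$ be a flow box in $X^\circ$. We call $D$ a \emph{local leaf space}. Since $\theta$ is real and closed, $\theta=p^*\theta_D$ for a real analytic form $\theta_D$. When its three arguments are close to each other, $\Delta$ is the pull-back of the corresponding function for $\theta_D$. By the definition of $\CF$, a real holomorphic vector field $\xi$ on $D$ satisfies
\begin{equation}\label{nondeg}
\iota_\xi\theta_D=0\ \Longrightarrow\ \xi=0.
\end{equation}

\subsection{Harmonic forms}

We use the following results of Takegoshi \cite[Theorem I, 4.3, 5.2]{Tk}; for (2) see also \cite[\S4.2]{MT}.

\begin{thm}\label{takegoshi}
Let $(X,\w)$ be a connected K\"ahler manifold of dimension $n$, and let $f:X\lra Y$ be a proper surjective holomorphic map onto a complex manifold. Let $G$ be Nakano semi-positive, with Chern connection $D'+\rdb$.

(1) The Leray spectral sequence of $f$ for $K_X\ot G$ degenerates at $E_2$.

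(2) Suppose that $Y$ is a point or a ball with coordinates $t_j$. Then every class in $H^q(X,K_X\ot G)$ is represented by $\w^q\wedge\sigma$, where $\sigma\in H^0(X,\Omega_X^{n-q}\ot G)$ satisfies $D'\sigma=0$ and $f^*dt_j\wedge\sigma=0$ for all $j$.
\end{thm}

\begin{lem}\label{divisible}
In Theorem \ref{takegoshi}\,(2), let $q\ge1$ and $G=L^m\ot E$, where $L$ is as in Set up \ref{basic}, $m\ge1$, and $E$ is Nakano semi-positive. Then $N_z^*\wedge\sigma(z)=0$ for every $z$. In particular $\sigma=0$ if $q>d$.
\end{lem}

\begin{proof}
Put $\alpha=\w^q\wedge\sigma$. From $D'\sigma=\rdb\sigma=0$ we get $\Theta_G\wedge\sigma=0$. Since $\Lambda\alpha$ is a multiple of $\w^{q-1}\wedge\sigma$, it follows that
$$
m\langle\theta\wedge\Lambda\alpha,\alpha\rangle
+\langle\ai\,\Theta_E\wedge\Lambda\alpha,\alpha\rangle=0
$$
pointwise. Both terms are non-negative, so the first vanishes.

Diagonalize $\theta$ at a point, with eigenvalues $\lambda_j\ge0$, and write $\sigma=\sum\sigma_Idz^I$. The vanishing reads $\sum_I(\sum_{j\notin I}\lambda_j)|\sigma_I|^2=0$. Hence $dz^j\wedge\sigma=0$ whenever $\lambda_j>0$, that is, $\beta_b\wedge\sigma=0$ for all $b$. As $\sigma$ is holomorphic, the same holds for all $\ol z$-derivatives of $\beta_b$. If $\sigma\ne0$, its degree $n-q$ is therefore at least $r$.
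\end{proof}

\section{Extension of Killing Potentials}\label{killing}

In this section we prove Theorem \ref{foliation}\,(1). Write a real holomorphic vector field as $\xi=\ai(v-\ol v)$ with $v$ holomorphic. The equation $du=-\iota_\xi\theta$ becomes $u_{\ol b}=\sum_av^a\vph_{a\ol b}$. Its polarized form is
\begin{equation}\label{polar}
u(z,\ol w)-u(z,\ol{w_0})=(v\chi_w)(z),
\qquad \chi_w:=\vph(\cdot,\ol w)-\vph(\cdot,\ol{w_0}).
\end{equation}

\subsection{Removing the poles}

Let $W$ be a good ball. In any non-empty open subset of $W$ we can choose $w_0,\dots,w_r$ such that some $r\times r$ minor $\delta$ of the Jacobian of $(\chi_{w_1},\dots,\chi_{w_r})$ is not identically zero. Cramer's rule gives meromorphic vector fields $e_1,\dots,e_r$ on $W$, holomorphic where $\delta\ne0$, such that $(e_i\chi_{w_j})_{i,j}$ is the identity matrix. By the maximality of $r$,
$$
d\chi_w=\sum_{j=1}^r(e_j\chi_w)\,d\chi_{w_j}\qquad\text{for all } w\in W.
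$$
So \eqref{polar} implies
\begin{equation}\label{cramer}
u(z,\ol w)-u(z,\ol{w_0})
=\sum_{j=1}^r\big(u(z,\ol{w_j})-u(z,\ol{w_0})\big)\,(e_j\chi_w)(z).
\end{equation}
Conversely, \eqref{cramer} is \eqref{polar} for the meromorphic vector field
\begin{equation}\label{field}
v=\sum_{j=1}^r\big(u(\cdot,\ol{w_j})-u(\cdot,\ol{w_0})\big)\,e_j.
\end{equation}

\begin{lem}\label{extension}
Every germ of Killing potential at a point of a good ball $W$ extends to a Killing potential on $W$. The polarization of the extension is holomorphic on $W\times W^*$.
\end{lem}

\begin{proof}
Represent the germ by a function $u$ on a connected open set. This set contains a ball $B$ such that $u(z,\ol w)$ is holomorphic on $B\times B^*$ and \eqref{polar} holds with $v$ holomorphic on $B$. Take $w_0,\dots,w_r$ in $B$.

The right side of \eqref{polar} is defined for all $w\in W$, so $u$ extends holomorphically to $B\times W^*$. Since $u$ is real on the diagonal, we have
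\begin{equation}\label{hermitian}
u(z,\ol w)=\ol{u(w,\ol z)}.
\end{equation}
Hence each $u(\cdot,\ol{w_j})$ extends holomorphically to $W$. Now \eqref{cramer} extends $u$ to a meromorphic function on $W\times W^*$, with polar set contained in $\{\delta(z)=0\}$.

The identity \eqref{hermitian} persists for this extension, so the polar set is also contained in $\{\delta(w)=0\}$. It then has codimension at least two, and is therefore empty. The extension satisfies \eqref{polar} with the field \eqref{field}. Its restriction to the diagonal is thus a Killing potential, and it agrees with the given one by analytic continuation.
\end{proof}

\subsection{The local system}

Lemma \ref{extension} says that $\CK$ is constant on every good ball.

\begin{lem}\label{finite}
The space $\CK(W)$ is finite dimensional.
\end{lem}

\begin{proof}
Take a ball $W'\Subset W$ and choose $w_0,\dots,w_r\in W'$. Every $u\in\CK(W)$ satisfies \eqref{polar} on all of $W$ with a meromorphic $v$, and hence satisfies \eqref{cramer} for these points. So $\CK(W)$ is the closed real subspace of the Fr\'echet space $\CO(W\times W^*)$ defined by \eqref{cramer} and \eqref{hermitian}. The same holds for $W'$.

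The restriction $\CK(W)\lra\CK(W')$ is bijective by Lemma \ref{extension}, hence an isomorphism by the open mapping theorem. It is compact by Montel's theorem. Thus $\CK(W)$ is locally compact.
\end{proof}

\begin{lem}\label{transverse}
Let $D$ be a small local leaf space at $x\in X^\circ$. Every $u\in\CK_x$ descends to $D$. The equation $du=-\iota_\xi\theta_D$ identifies $\CK_x/\BR$ with the space of germs of real holomorphic vector fields $\xi$ on $D$ preserving $\theta_D$.
\end{lem}

\begin{proof}
The form $du$ vanishes on $\CF$. So $u$ descends, and by polarization the functions $u(\cdot,\ol w)$ are first integrals. Choose the $w_j$ with $\delta(x)\ne0$. Then the $\chi_{w_j}$ are coordinates on $D$, and \eqref{field} projects to a holomorphic vector field on $D$. The corresponding $\xi$ is unique by \eqref{nondeg}, and preserves $\theta_D$ because $\iota_\xi\theta_D$ is closed. Conversely, if $\xi$ preserves $\theta_D$, a primitive of $-\iota_\xi\theta_D$ pulls back to a Killing potential.
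\end{proof}

On $X^\circ$, the function $\{u,u'\}=\xi u'$ is a potential of $[\xi,\xi']$. So $\CK|_{X^\circ}$ is a local system of Lie algebras. Since $W\cap X^\circ$ is connected for every ball $W$, the bracket extends to $X$. This proves Theorem \ref{foliation}\,(1).

\section{Closedness of the Leaves}\label{closed}

In this section we replace $X$ by $\hX$. Then $\CK$ has a basis of global sections $u_1,\dots,u_N$. Let $c+1$ be the dimension of its center.

We use the o-minimal structure $\BR_{\rm an}$ of globally subanalytic sets \cite{DM}, and call its sets \emph{definable}. A set given by a first order formula in real analytic functions restricted to closed balls is definable. We need definable choice, $C^1$ cell decomposition, and the fact that a bounded definable set of dimension at most $\ell$ has finite $\ell$-dimensional Hausdorff measure.

\subsection{Transverse isometries}

For $x,x'\in X^\circ$, an \emph{isometry from $x$ to $x'$} is a germ of biholomorphism $\phi$ from the local leaf space at $x$ to that at $x'$ which preserves $\theta$ and every $u_j$. The holonomy along a path in a leaf is an isometry.

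Fix $x\in X^\circ$. Fix balls $V\ni x$ and $V'$, each relatively compact in a good ball, and let $\Delta,\Delta'$ be the corresponding functions \eqref{delta}. The ball $V'$ may meet $X\setminus X^\circ$. Put
$$
S=\{x'\in V'\cap X^\circ;\ \text{there is an isometry from $x$ to $x'$}\}.
$$

\begin{prop}\label{definable}
The set $S$ is definable, and $\dim_\BR S\le 2d+c$.
\end{prop}

\begin{proof}
\emph{Step 1: parameters for the isometries.}
For $x'\in V'$, $\mathbf w\in V^r$ and $\mathbf w'\in(V')^r$, consider the maps to $\BC^r$
$$
\psi(z)=\big(\Delta(z,w_j;x)\big)_{j},\qquad
\psi'(z')=\big(\Delta'(z',w'_j;x')\big)_{j}.
$$
Their components are holomorphic first integrals, and $\psi(x)=\psi'(x')=0$. Let $P$ be the set of triples $(x',\mathbf w,\mathbf w')$ with the following two properties.
\begin{enumerate}
\item[(i)] $\psi$ is a submersion at $x$, and $\psi'$ is a submersion at $x'$.
\item[(ii)] There is $\varepsilon>0$ such that, whenever $|z-x|<\varepsilon$, $|z'-x'|<\varepsilon$ and $\psi(z)=\psi'(z')$, we have
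$$
\Delta(z,z;x)=\Delta'(z',z';x'),\qquad u_j(z)=u_j(z')\quad(1\le j\le N).
$$
\end{enumerate}
The set $P$ is definable. By (i), $x'\in X^\circ$, and $\psi,\psi'$ are coordinates on the local leaf spaces. By (ii), $(\psi')^{-1}\circ\psi$ is an isometry.

Conversely, let $\phi$ be an isometry from $x$ to $x'$. Choose $\mathbf w$ near $x$ such that $\psi$ is a submersion at $x$. Choose $w_j'$ near $x'$, in the plaque which corresponds under $\phi$ to the plaque of $w_j$. Since $\phi$ preserves $\theta$, it carries $\Delta$ to $\Delta'$. Hence $\psi=\psi'\circ\phi$, and (i) and (ii) hold. So $S$ is the projection of $P$, and is definable.

\emph{Step 2: differentiation.}
Suppose $S\neq\emptyset$. Choose a $C^1$ cell $S_0\subset S$ of maximal dimension over which $P\lra S$ has a $C^1$ section. Let $x'(s)$ be a $C^1$ curve in $S_0$, and let $\psi_s,\psi_s'$ be the maps given by the section. They descend to fixed local leaf spaces $D$ at $x$ and $D'$ at $x'(0)$.

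By the inverse function theorem, $\phi_s=(\psi_s')^{-1}\circ\psi_s$ is defined on a fixed ball in $D$ for small $s$, and is $C^1$ in $s$. It preserves $\theta$ and the $u_j$ near the center of the ball, hence on the whole ball by analyticity. Therefore
$$
\xi=\frac{d}{ds}\Big|_{s=0}\phi_s\circ\phi_0^{-1}
$$
is a real holomorphic vector field which preserves $\theta_{D'}$ and satisfies $\xi u_j=0$ for all $j$. By Lemma \ref{transverse}, it comes from a central Killing potential. Such fields form a space of dimension $c$.

The value of $\xi$ at the image of $x'(0)$ is the projection to $D'$ of the velocity of $x'(s)$ at $s=0$. So the tangent space of $S_0$ has an image of dimension at most $c$ in the tangent space of $D'$. The kernel of this projection has dimension at most $2d$.
\end{proof}

\subsection{Proof of Theorem \ref{foliation}\,(2)}

Let $c=0$, and let $\mathcal L$ be the leaf through $x$. Then $\mathcal L\cap V'\subset S$ and $\dim_\BR S\le2d$. In a small definable flow box in $V'\cap X^\circ$, the set $S$ is a union of plaques. These are parametrized by a definable set of dimension zero, so there are finitely many.

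Since $V'$ can be centered at any point, $\mathcal L$ is a closed submanifold of $X^\circ$. Moreover $\mathcal L\cap V'$ has finite $2d$-dimensional volume, also when $V'$ meets the analytic set $X\setminus X^\circ$. By Bishop's extension theorem \cite{Bi}, the closure of $\mathcal L$ is analytic of dimension $d$.
\qed

\subsection{Numerical dimension one}

Here a non-constant center can be handled directly.

\begin{prop}\label{nuone}
Let $(X,\w)$ be compact K\"ahler with $b_1(X)=0$, and let $\nu(L)=1$. If there is a non-constant global Killing potential $u$, then $r=1$ and $\CF$ has a non-constant meromorphic first integral.
\end{prop}

\begin{proof}
We may assume $n\ge2$. We have $\theta^2=0$. Where $\theta\ne0$, its kernel is tangent to a foliation by complex hypersurfaces, on which $u$ is constant. So $\beta=\ai\rd\rdb u$ restricts to zero on $\ker\theta$.

Take a unitary frame whose first vector is orthogonal to $\ker\theta$. Then $\beta^2\wedge\w^{n-2}$ is a positive multiple of $-\sum_{j\ge2}|\beta_{1\ol j}|^2\,\w^n$. Its integral vanishes, so $\beta$ is pointwise proportional to $\theta$. Where also $du\ne0$, both forms are multiples of $\ai\,\rd u\wedge\rdb u$. Hence the forms $\beta_b$ of \S\ref{null} and all their $\ol z$-derivatives are multiples of $\rd u$, and $r=1$.

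Let $\eta$ be the section of $N^*$ dual to the transverse vector field $v$ of $u$. In a good ball, \eqref{field} gives
$$
\eta=\frac{d\chi_{w_1}}{u(\cdot,\ol{w_1})-u(\cdot,\ol{w_0})}.
$$
The denominator is a first integral. So $\eta$ is a closed meromorphic $1$-form on $X$ defining $\CF$. Its polar components $D_i$ are invariant under $\CF$, and thus $\theta|_{D_i}=0$.

Suppose that all residues of $\eta$ vanish. Since $b_1(X)=0$, the group $H_1(X\setminus\bigcup D_i,\BQ)$ is generated by small loops around the $D_i$. So $\eta$ has a meromorphic primitive, which is a first integral.

Otherwise the residue theorem gives a non-trivial linear relation among the classes $c_1(D_i)$, and hence an integral one. As $\mathrm{Pic}^0(X)=0$, there is a non-constant meromorphic function whose divisor is supported in $\bigcup D_i$. The form $\theta\wedge\w^{n-2}$ has integral zero on its zero divisor, hence on every level set. Since $\theta\ge0$, the level sets are tangent to $\ker\theta$. So this function is a first integral.
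\end{proof}

\section{Proof of Theorem \ref{main} and Variants}

\subsection{The fibration}

\begin{lem}\label{fibration}
Let $X$ be compact K\"ahler and assume (a), (b) or (c). Then there is a meromorphic map $g_0:X\dashrightarrow Z_0$ onto a compact complex space whose general fibers are closures of leaves of $\CF$.
\end{lem}

\begin{proof}
By Theorem \ref{foliation}\,(1), the covering $\hX\lra X$ is finite in each case. If the center of $\CK$ is $\BR$, we apply Theorem \ref{foliation}\,(2). Otherwise we are in case (c). Then $b_1(\hX)=0$, because a character of $\pi_1(\hX)$ of infinite order would induce a representation of $\pi_1(X)$ with infinite image. So Proposition \ref{nuone} applies on $\hX$. In all cases the closure of a general leaf in $X$ is an irreducible $d$-dimensional analytic subset.

We may assume $d>0$. The space of $d$-cycles of $X$ has countably many irreducible components, and they are compact \cite{Fj}. So one component $Z_0$ contains a leaf closure and parametrizes a family $\CU\lra Z_0$ covering $X$. Its general member is reduced and irreducible. The integral of $\theta\wedge\w^{d-1}$ over the members is constant, hence zero. Thus all members are tangent to $\ker\theta$.

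Through a general point of $\CU$ there passes a local holomorphic section of $\CU\lra X$. Along this section, the tangent spaces of the members form a holomorphic subbundle of rank $d$ contained in $\ker\theta$. This subbundle must be $\CF$. Hence the general member is a leaf closure. Distinct leaves are disjoint, so $\CU\lra X$ is bimeromorphic.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Resolve the map $(f,g_0)$, take the Stein factorization onto its image, and resolve again. This gives $\mu$, $g$ and $k$. By Hironaka's theorems we may take $\mu$ projective, so that $X'$ has a K\"ahler form $\w$. At a general point of $X'$,
\begin{equation}\label{conormal}
g^*T^*Z=N^*+(f\circ\mu)^*T^*Y,
\end{equation}
where $N^*$ is now formed with $\mu^*\theta$.

(1) Let $B\subset Z$ be a small ball over which $g$ is smooth. By \eqref{conormal} and continuity, the fibers over $B$ are tangent to the kernel of the closed form $\mu^*\theta$. They are connected, so $\mu^*\theta=g^*\ai\rd\rdb\rho$ for a smooth plurisubharmonic function $\rho$ on $B$. The metric $e^{\rho\circ g}\mu^*h$ is flat and defines $\BL$. The assertion on the Hodge bundle is then the Hodge decomposition with coefficients in $\BL^m$.

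(2) Since $R\mu_*K_{X'}=K_X$, we may compute on $X'$. Let $W\subset Y$ be a coordinate ball, and put $Z_W=k^{-1}(W)$ and $X'_W=g^{-1}(Z_W)$. By Theorem \ref{takegoshi}\,(1), the space $H^q(X'_W,K_{X'}\ot G)$ has a filtration with graded pieces $H^p(Z_W,R^{q-p}g_*(K_{X'}\ot G))$. Both assertions follow if we show that
$$
H^q(X'_W,K_{X'}\ot G)\lra H^0\big(Z_W,R^qg_*(K_{X'}\ot G)\big)
$$
is injective for every $q\ge1$.

Represent a class in the kernel by $\w^q\wedge\sigma$, applying Theorem \ref{takegoshi}\,(2) to $X'_W\lra W$. By Lemma \ref{divisible} and \eqref{conormal}, we have $g^*T^*Z\wedge\sigma=0$. If $q>e$, this forces $\sigma=0$.

Let $q\le e$. Take a ball $B\subset Z_W$ over which $g$ is smooth, and a nowhere vanishing holomorphic top form $dz$ on $B$. Then $\sigma=g^*dz\wedge\tau$ over $B$. On a fiber $F$ over $B$, the form $\tau_F=\tau|_F$ is a well defined holomorphic $(e-q)$-form with values in $G$. It satisfies $D'\tau_F=0$ because $D'\sigma=0$.

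By assumption $\w^q\wedge\sigma$ is $\rdb$-exact near $F$. Dividing by $g^*dz$ and restricting to $F$, we find $\w^q\wedge\tau_F=\rdb\alpha$. With the sesquilinear pairing $\langle\ ,\ \rangle$ of $G$-valued forms, Stokes' theorem gives
$$
\int_F\langle\w^q\wedge\tau_F,\tau_F\rangle
=\pm\int_F\langle\alpha,D'\tau_F\rangle=0.
$$
The left side is a non-zero multiple of $\|\tau_F\|^2$. So $\sigma$ vanishes over $B$, and hence everywhere.
\qed

\subsection{Variants}\label{variants}

We first prove the vanishing theorem.

\begin{proof}[Proof of Corollary \ref{vanishing}]
The nef reduction is almost holomorphic, and it contracts every curve of $L$-degree zero through a very general point \cite{BCE}. So a subvariety through such a point, on which $\theta$ vanishes, has dimension at most $n-n(L)$. Lemma \ref{fibration} now gives $d\le n-n(L)$. The cohomology vanishes for $q>d$ by Lemma \ref{divisible}.
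\end{proof}

Infinite monodromy costs at most its Shafarevich dimension in the sense of Campana \cite{Cp} and Koll\'ar \cite{Ko2}. This is the least integer $\gamma$ such that a very general point of $\hX$ lies on a compact irreducible subvariety of dimension $n-\gamma$.

\begin{cor}\label{gamma}
In Set up \ref{basic}, let $X$ be projective and let the center of $\CK$ be $\BR$. Then $H^q(X,K_X\ot L\ot E)=0$ for $q>n-n(L)+\gamma$ and every Nakano semi-positive $E$.
\end{cor}

\begin{proof}
At a very general point of $\hX$, intersect a compact subvariety of dimension $n-\gamma$ with the closure of the leaf, which is analytic by Theorem \ref{foliation}\,(2). We obtain a compact subvariety through the point, of dimension at least $d-\gamma$, on which $\theta$ vanishes. Its image in $X$ shows that $d-\gamma\le n-n(L)$. We conclude by Lemma \ref{divisible}.
\end{proof}

The following examples are well known. They show that the monodromy, the center and real analyticity all matter.

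\begin{exmp}
(1) Let $C$ be a curve of positive genus, and let $X\lra C$ be the flat $\BP^1$-bundle given by a representation $\pi_1(C)\lra\mathrm{PSU}(2)$ with infinite image. Let $L=K_{X/C}^{-1}$, with the metric induced by the round sphere. The foliation $\CF$ is the horizontal one, its general leaf is not closed, and $n(L)=2$. Yet
$$
H^1(X,K_X\ot L)=H^1(C,K_C)\ne0.
$$
Here $\CK=\BR\oplus\mathfrak{su}(2)$ has center $\BR$ and infinite monodromy, and $\gamma=1$. So the bound in Corollary \ref{gamma} is attained.

(2) In (1), let the image consist of rotations about one axis. Perturb the metric of $L$ real analytically and invariantly under these rotations, so that the metric $\theta$ on the sphere has non-constant curvature. Then $\CK$ is abelian of rank two, with trivial monodromy. The leaves and the cohomology are unchanged. So the condition on the center cannot be removed from Theorem \ref{foliation}\,(2) or from Corollary \ref{gamma}.

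(3) In (2), let $C$ be elliptic, and use flat coordinates $(z,w)\in\BC\times\BP^1$. The involution $(z,w)\mapsto(-z,1/w)$ has eight fixed points, all on $|w|=1$. The minimal resolution of the quotient is a rational surface. Let $D$ be the image of $\{w=0\}$. Let $\Phi(t)$ be a smooth even convex function, constant near $0$ and equal to $|t|$ for large $|t|$. The formula $|s_D|^2=e^{-\Phi(\log|w|^2)}$ defines a smooth semi-positive metric on $\CO(D)$, and $\nu(\CO(D))=1$. Its null foliation is $dw/w=0$, whose general leaf is not closed. So Lemma \ref{fibration} fails in case (c) for smooth metrics.
\qed
\end{exmp}

\end{document}
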